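\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\Good}{\operatorname{Good}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Approximate and measurable 1--2--3 Theorems]{Approximate 1--2--3 Theorem and measurable 1--2--3 Theorem for graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Dai [arXiv:2611.03320] asked whether the 1--2--3 Theorem holds for Borel graphs, and proved its measurable version for measure preserving graphs that are measurably $3$-colorable.
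We prove two measurable versions with no assumption on the chromatic number.
Every locally finite measure preserving graph without isolated edges has a Borel edge weighting with weights $1,2,3$ whose sums separate neighbors outside a set of arbitrarily small measure.
If the degrees are bounded and at least $1000$, the exceptional set can be made null.
It follows that every locally finite Cayley graph, other than a single edge, carries an invariant random 1--2--3 weighting.
\end{abstract}

\maketitle

\section{Introduction}

The 1--2--3 Theorem says that the edges of a finite graph without isolated edges can be given weights $1$, $2$ and $3$ so that the two ends of every edge receive different sums.
We call such a weighting a \emph{1--2--3 weighting}.
The statement was conjectured by Karo\'nski, \L uczak and Thomason~\cite{KLT} and proved by Keusch~\cite{Keusch3}.
Complete graphs show that two weights are not enough.

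Compactness extends the theorem to locally finite graphs~\cite{Stawiski}.
This gives no control over measurability, and on the Cayley graph of a nonamenable group it does not even give an invariant random solution.
Chen and Dai~\cite{ChenDai} asked whether every locally finite Borel graph without isolated edges has a Borel 1--2--3 weighting.
They showed that five weights always suffice in the Borel setting, and that four suffice for regular graphs.
For graphs that preserve a probability measure they obtained a measurable weighting with three weights, provided that the graph has a measurable proper $3$-coloring.

Keusch's proof splits the vertices into an independent set $R$ and its complement $B$. It has two main steps.
\begin{itemize}
\item[(A)] A maximum cut of $B$ and a flow through this cut give weights on the edges inside $B$ that bring every sum within $1$ of a proper coloring of $B$ by odd numbers, see \cite[Lemma~3]{Keusch3}.
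\item[(B)] The edges between $R$ and $B$ remove this error and make the sums on $R$ even, subject to a global parity condition, see \cite[Lemmas~2 and~5]{Keusch3}.
\end{itemize}
A measurable maximum cut need not exist, as the graph of an irrational rotation shows.
With a nearly maximum cut the flow in (A) exists only up to an error, and (B) has no room to absorb it.

In this paper we first show that the errors can be confined to a set of small measure, for all graphs.
We then remove them altogether when the degrees exceed an absolute constant.
For this we replace $R$ by a set that is not independent, which gives every other vertex spare edges, and we replace (B) by a local procedure that has no parity condition.

Let $\cG=(V,\mathcal{B},E)$ be a locally finite \emph{Borel graph}, that is, a simple locally finite graph whose vertex set is a standard Borel space $(V,\mathcal{B})$ and whose edge set is Borel.
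A Borel probability measure $\mu$ on $V$ is \emph{invariant} if it is preserved by every Borel bijection between Borel sets that keeps each point in its connected component.
For $F\subseteq E$ and $w:F\to\ZZ$ write
$$s_w(v)=\sum_{e\in F,\ v\in e}w(e).$$
When $F=E$, let $\Good(w)$ be the set of vertices $v$ such that $s_w(v)\neq s_w(u)$ for every neighbor $u$ of $v$.

\begin{definition}
Let $\mu$ be an invariant measure for $\cG$.
The pair $(\cG,\mu)$ admits \emph{approximate 1--2--3 weightings} if for every $\epsilon>0$ some Borel map $w:E\to\{1,2,3\}$ satisfies
$$\mu(\Good(w))>1-\epsilon.$$
It admits a \emph{measurable 1--2--3 weighting} if some Borel map $w:E\to\{1,2,3\}$ satisfies $\mu(\Good(w))=1$.
\end{definition}

In the second case we may redefine $w$ on a null union of components, using~\cite{Stawiski}.
The result is $\mu$-measurable and separates all neighbors, so the definition agrees with that of~\cite{ChenDai} for graphs without isolated edges.

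\begin{theorem}\label{th:main}
Let $\cG$ be a locally finite Borel graph without isolated edges and let $\mu$ be an invariant Borel probability measure.
\begin{itemize}
\item[(I)] $(\cG,\mu)$ admits approximate 1--2--3 weightings.
\item[(II)] If $\cG$ has bounded degree and every vertex has degree at least $1000$, then $(\cG,\mu)$ admits a measurable 1--2--3 weighting.
\end{itemize}
\end{theorem}

The threshold in (II) does not depend on the maximum degree $\Delta$, and we have not optimized it.
For comparison, Przyby\l o's proof of the finite statement by the Lov\'asz Local Lemma~\cite{Przybylo} needs minimum degree at least $C\log\Delta$.
In Section~\ref{sec:remarks} we deduce from (I) that the 1--2--3 Theorem holds for unimodular random graphs, and from (II) that many Cayley graphs have a 1--2--3 weighting that is a factor of iid.

\begin{remark}
Theorem~\ref{th:main} settles the approximate form of the question of Chen and Dai for invariant measures, and the exact measurable form under the degree assumptions in (II).
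It does not settle the exact form when vertices of small degree are present, and it does not answer the Borel question.
\end{remark}

\section{Preliminaries}

In this section and in Sections~\ref{sec:owners} and~\ref{sec:sums}, $\cG$ has bounded degree and $\mu$ is invariant.
We write $E(A)$ for the set of edges with both ends in $A$, and $\partial A$ for the set of edges with exactly one end in $A$.
The number of neighbors of $v$ in $A\subseteq V$ is $\deg_A(v)$, and the number of edges of $F\subseteq E$ at $v$ is $\deg_F(v)$.

A Borel graph of bounded degree has a Borel proper coloring with finitely many colors, and a Borel maximal independent set~\cite[Propositions~4.2 and~4.6]{KST}.
We also apply this to powers of $\cG$.
Going through the color classes one at a time lets us run greedy constructions in a Borel way.
All choices among finitely many local options are made with a fixed Borel linear order on $V$.
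The components that meet a null set form a null set, and we discard such sets freely.

Invariance of $\mu$ implies the \emph{mass transport principle}: if mass is sent in a Borel way between vertices of the same component, then the average mass sent equals the average mass received.

A \emph{Borel hypergraph} on a Borel set $W\subseteq V$ is a standard Borel space $\cH$ with a Borel map that assigns to each $e\in\cH$ a nonempty finite subset of $W$ lying in one component of $\cG$.
We denote this subset by $e$ as well, although different hyperedges may have the same vertices.
We always assume that the sizes of the hyperedges and the degrees of the vertices are bounded.
For Borel sets $\cF\subseteq\cH$ and $U\subseteq W$ put
$$\|\cF\|=\int_W\ \sum_{e\in\cF,\ v\in e}\frac1{|e|}\,d\mu(v),\qquad \cH(U)=\{e\in\cH:e\cap U\neq\emptyset\}.$$
In particular, $\|F\|=\frac12\int\deg_F\,d\mu$ for a Borel set $F\subseteq E$.

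An \emph{owner map} is a Borel map $\sigma:\cH\to W$ with $\sigma(e)\in e$ for every $e$.
The \emph{load} of a vertex is $\ell_\sigma(v)=|\sigma^{-1}(v)|$.
By mass transport, every owner map satisfies
\begin{equation}\label{eq:mtp}
\|\cF\|=\int_W|\cF\cap\sigma^{-1}(v)|\,d\mu(v).
\end{equation}

The following substitute for a maximizer is used twice.
Conley and Tamuz~\cite{ConleyTamuz} use local improvements of a potential in a similar way to find unfriendly colorings.

\begin{claim}\label{cl:ekeland}
Let $\Psi$ be a real function on the Borel subsets of a Borel set $W$, and suppose that $|\Psi(A)-\Psi(A')|\le L\mu(A\triangle A')$ for some constant $L$ and all $A,A'$.
For every $\eta>0$ there is a Borel set $S\subseteq W$ such that
$$\Psi(S\triangle U)\le\Psi(S)+\eta\mu(U)$$
for every Borel set $U\subseteq W$.
\end{claim}
\begin{proof}
Ekeland's variational principle~\cite{Ekeland} states that a bounded continuous function $\Psi$ on a complete metric space has a point $S$ with $\Psi(S')\le\Psi(S)+\eta\operatorname{dist}(S,S')$ for all $S'$.
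Apply it to the measure algebra of $W$ with the metric $\mu(A\triangle A')$.
\end{proof}

\section{Distributing hyperedges}\label{sec:owners}

All flows in this paper come from the next proposition.
As in Elek and Lippner~\cite{ElekLippner}, we eliminate short augmenting paths.
Part (b) then follows the expansion argument of Lyons and Nazarov~\cite{LyonsNazarov}.

\begin{proposition}\label{pr:owners}
Let $\cH$ be a Borel hypergraph on $W$, let $a:W\to\ZZ$ be a bounded Borel function and let $\eta>0$.
\begin{itemize}
\item[(a)] Suppose that $\|\cH(U)\|\ge\int_Ua\,d\mu-\eta$ for every Borel set $U\subseteq W$.
Then some owner map $\sigma$ satisfies $\int_W(a-\ell_\sigma)^+\,d\mu\le2\eta$.
\item[(b)] Suppose that $\|\cH(U)\|\ge\int_U(a+\eta)\,d\mu$ for every Borel set $U\subseteq W$.
Then for every owner map $\sigma_0$ there is an owner map $\sigma$ such that, almost everywhere,
$$a\le\ell_\sigma\le\max\{a,\ell_{\sigma_0}\}.$$
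\end{itemize}
\end{proposition}
\begin{proof}
Let $A\ge1$ be an integer upper bound for $a$.
In (a), let $\sigma_0$ be any owner map.

A \emph{chain} of length $k\ge1$ is a sequence $(v_0,e_1,v_1,\dots,e_k,v_k)$ with distinct vertices such that $v_{i-1},v_i\in e_i$ for all $i$.
It is \emph{directed} for $\sigma$ if $\sigma(e_i)=v_i$ for all $i$.
It is \emph{augmenting} if it is directed, $\ell_\sigma(v_0)<a(v_0)$ and $\ell_\sigma(v_k)>a(v_k)$.
To \emph{shift} an augmenting chain, give each $e_i$ to $v_{i-1}$.
This raises the load of $v_0$ by one, lowers the load of $v_k$ by one and keeps all other loads.
Thus the \emph{deficit} $(a-\ell_\sigma)^+$ drops by one at $v_0$ and is unchanged elsewhere.
The inequality $\ell_\sigma\le\max\{a,\ell_{\sigma_0}\}$ is preserved.

We construct owner maps $\sigma_1,\sigma_2,\dots$ such that $\sigma_k$ has no augmenting chain of length at most $k$.
Sharing a vertex defines a bounded degree Borel graph on the chains of length at most $k$.
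Hence these chains split into finitely many Borel families, each consisting of vertex disjoint chains.
Start from $\sigma_{k-1}$ and go through the families cyclically, infinitely many times.
At each turn shift all chains of the current family that are augmenting.
Vertex disjoint directed chains use different hyperedges, so the shifts do not interfere.

Each vertex is the start of at most $A$ shifts, and each hyperedge lies on finitely many of the chains.
So every hyperedge changes its owner finitely often.
Let $\sigma_k$ be the limit.
An augmenting chain for $\sigma_k$ of length at most $k$ would have been shifted at arbitrarily late turns, so there is none.
Put $D_k=\int_W(a-\ell_{\sigma_k})^+\,d\mu$.
A shift changes at most $k$ owners and uses up one unit of deficit, so mass transport gives
\begin{equation}\label{eq:changes}
\|\{e:\sigma_k(e)\neq\sigma_{k-1}(e)\}\|\le kD_{k-1}.
\end{equation}

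Fix $k$ and write $\ell=\ell_{\sigma_k}$.
Let $U_0=\{\ell<a\}$.
Let $U_j$ consist of $U_0$ and the last vertices of all directed chains of length at most $j$ that start in $U_0$.
Then $\ell\le a$ on $U_k$, and every hyperedge that meets $U_j$ is owned by a vertex of $U_{j+1}$.
By \eqref{eq:mtp}, for $j<k$ we have
\begin{equation}\label{eq:growth}
\|\cH(U_j)\|\le\int_{U_{j+1}}\ell\,d\mu\le\int_{U_j}a\,d\mu-D_k+A\mu(U_{j+1}\setminus U_j).
\end{equation}

In (a), choose $j<k$ with $\mu(U_{j+1}\setminus U_j)\le1/k$.
Then \eqref{eq:growth} gives $D_k\le\eta+A/k$, and we take $\sigma=\sigma_k$ for some $k\ge A/\eta$.

In (b), \eqref{eq:growth} gives $\mu(U_{j+1})\ge(1+\eta/A)\mu(U_j)$ for all $j<k$.
Therefore
$$D_k\le A\mu(U_0)\le A(1+\eta/A)^{-k}.$$
The bounds \eqref{eq:changes} are thus summable.
By the Borel--Cantelli lemma, $\sigma_k(e)$ is eventually constant for almost every $e$.
Let $\sigma(e)$ be this limit when it exists, and $\sigma_0(e)$ otherwise.
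Almost every vertex $v$ has $\ell_\sigma(v)=\ell_{\sigma_k}(v)$ for all large $k$.
Since $D_k\to0$, both required inequalities follow.
\end{proof}

\section{Sums close to a proper coloring}\label{sec:sums}

We now prove two measurable versions of step (A).
The reduction to a flow through a cut is due to Keusch~\cite{Keusch4,Keusch3}.
The first version has the original error $1$ but fails on a small set.
The second has a larger error but holds almost everywhere.

\begin{proposition}\label{pr:sums}
Let $B\subseteq V$ be a Borel set and let $b:B\to2\ZZ$ be a Borel function.
\begin{itemize}
\item[(a)] For every $\epsilon>0$ there are a Borel map $x:E(B)\to\{-1,0,1\}$ and a Borel proper coloring $c$ of $\cG[B]$ by odd integers such that $|c-b-s_x|=1$ outside a set of measure less than $\epsilon$.
\item[(b)] There are a Borel map $x:E(B)\to\{-1,0,1\}$ and a Borel proper coloring $c$ of $\cG[B]$ by integers congruent to $2$ or $3$ modulo $4$ such that $|c-b-s_x|\le3$ almost everywhere on $B$.
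\end{itemize}
\end{proposition}
\begin{proof}
We work in the graph $\cG[B]$, and all boundaries are taken there.
Let $\eta=\epsilon/5$ in (a) and $\eta=1/2$ in (b).
Apply Claim~\ref{cl:ekeland} to $\Psi(S)=\|\partial S\|$ and call the resulting set $S$.
Put $T=B\setminus S$, $C=\partial S$ and $N=E(B)\setminus C$.
Since $\partial(S\triangle U)=C\triangle\partial U$, every Borel set $U\subseteq B$ satisfies
\begin{equation}\label{eq:cut}
\|N\cap\partial U\|\le\|C\cap\partial U\|+\eta\mu(U).
\end{equation}

We first choose the colors.
Vertices of $T$ will get colors congruent to $3$ modulo $4$.
Vertices of $S$ will get colors congruent to $1$ in (a), and to $2$ in (b).
Order the vertices by a finite Borel proper coloring.
Let $k(v)$ be the number of earlier neighbors of $v$ on the same side of the cut.
Let $c(v)$ be an integer closest to $b(v)$ among those that have the prescribed residue and are not colors of these $k(v)$ neighbors.
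Then $c$ is proper.

There are at least $k(v)+1$ integers of the prescribed residue within distance $2k(v)+2$ of $b(v)$.
In (a) this holds already within distance $2k(v)+1$, because $b(v)$ is even and the residue is odd.
Hence there is a Borel function $g:B\to\ZZ$ with $|g|\le k$ and
\begin{equation}\label{eq:g}
|c-b-2g|=1\ \text{ in (a)},\qquad |c-b-2g|\le2\ \text{ in (b)}.
\end{equation}
It remains to make $s_x$ close to $2g$.

Each $v\in B$ selects $|g(v)|$ edges of $N$ that lead to earlier neighbors and gives them the value $\sgn g(v)$.
The other edges of $N$ get the value $0$.
This defines $x_0:N\to\{-1,0,1\}$.
Let $\tau=1$ on $S$ and $\tau=-1$ on $T$, and put
$$d=\tau\cdot(2g-s_{x_0}).$$
An edge $uv$ selected by $v$ contributes $\tau(v)\sgn g(v)$ to $d(v)$.
As $\tau(u)=\tau(v)$, it contributes the opposite amount to $d(u)$, and $d$ is the sum of these contributions.
By mass transport, the edges inside a Borel set $U$ cancel in $\int_Ud\,d\mu$.
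Therefore
\begin{equation}\label{eq:d}
\Big|\int_Ud\,d\mu\Big|\le\|N\cap\partial U\|.
\end{equation}
In particular, $\int_Bd\,d\mu=0$.

Let $\cH$ consist of two copies of every edge of $C$, and put $a_\pm=\deg_C\pm\, d$.
By \eqref{eq:cut} and \eqref{eq:d},
\begin{equation}\label{eq:hall}
\|\cH(U)\|=\int_U\deg_C\,d\mu+\|C\cap\partial U\|\ge\int_U(a_\pm-\eta)\,d\mu
\end{equation}
for both signs.
Given an owner map $\sigma$ of $\cH$, extend $x_0$ to $x:E(B)\to\{-1,0,1\}$ as follows.
For $e\in C$, let $x(e)+1$ be the number of copies of $e$ owned by its end in $S$.
The values of $x$ on the edges of $C$ at $v$ add up to $\tau(v)(\ell_\sigma(v)-\deg_C(v))$, so
\begin{equation}\label{eq:error}
s_x-2g=\tau\cdot(\ell_\sigma-a_+).
\end{equation}

In (a), Proposition~\ref{pr:owners}(a) gives $\sigma$ with $\int_B(a_+-\ell_\sigma)^+\,d\mu\le2\eta$.
Both $\ell_\sigma$ and $a_+$ have integral $\int_B\deg_C\,d\mu$.
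Hence $\int_B|\ell_\sigma-a_+|\,d\mu\le4\eta<\epsilon$, and \eqref{eq:g} and \eqref{eq:error} finish the proof.

In (b), by \eqref{eq:hall} both $a_+-1$ and $a_--1$ satisfy the hypothesis of Proposition~\ref{pr:owners}(b), with $\eta=1/2$.
For an owner map $\rho$, let $\bar\rho$ give every hyperedge to its other end.
Then $\ell_{\bar\rho}-a_-=a_+-\ell_\rho$.
First take $\rho$ with $\ell_\rho\ge a_+-1$, so that $\ell_{\bar\rho}\le a_-+1$.
Then apply the proposition to $a_--1$, starting from $\bar\rho$.
We obtain $\rho'$ with $a_--1\le\ell_{\rho'}\le a_-+1$.
Thus $\sigma=\overline{\rho'}$ satisfies $|\ell_\sigma-a_+|\le1$ almost everywhere.
Again \eqref{eq:g} and \eqref{eq:error} finish the proof.
\end{proof}

\section{Approximate 1--2--3 Theorem}

We carry out step (B) on finite trees and let the parity condition fail at their roots.

\begin{proof}[Proof of Theorem~\ref{th:main}~(I)]
We first reduce to bounded degree.
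Given $\Delta$, delete the edges at vertices of degree greater than $\Delta$, and then delete the edges that have become isolated.
Suppose that all vertices within distance $2$ of $v$ have degree at most $\Delta$ in $\cG$.
Then no edge at $v$ or at a neighbor of $v$ is deleted.
So if $v$ is good for a weighting of the smaller graph, it is good for every extension of that weighting to $\cG$.
The measure of such vertices $v$ tends to $1$ as $\Delta\to\infty$.
Hence we may assume that all degrees are at most $\Delta$.

On the finite components, choose 1--2--3 weightings in a Borel way using~\cite[Theorem~1]{Keusch3}.
We may therefore assume that all components are infinite.

Let $r\ge2$ be an integer, and let $Q$ be a Borel set that is maximal among sets with pairwise distances greater than $r$.
The balls of radius $\lfloor r/2\rfloor$ around the points of $Q$ are disjoint and have at least $r/2$ vertices each, so $\mu(Q)\le2/r$.
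Order the vertices first by their distance from $Q$ and then by a finite Borel proper coloring.
This splits $V$ into finitely many independent classes, which we process in order.
Put a vertex in $R$ if it has no earlier neighbor in $R$, and in $B$ otherwise.
Then $R$ is independent and contains $Q$.

Each $v\in B$ has an earlier neighbor in $R$.
Each $v\in R\setminus Q$ has an earlier neighbor, namely one that is closer to $Q$, and that neighbor lies in $B$.
In both cases choose such a neighbor $\pi(v)$ as the parent of $v$.
The edges $v\pi(v)$ join $R$ to $B$.
They form a spanning forest of bounded height, whose trees are finite and rooted in $Q$.

Let $O$ consist of the edges $v\pi(v)$ for which the subtree rooted at $v$ has an odd number of vertices in $B$.
Then $\deg_O$ is odd on $B$ and even on $R\setminus Q$.

Apply Proposition~\ref{pr:sums}(a) to $b(v)=2\deg(v)$, with $1/r$ in place of $\epsilon$, to get $x$ and $c$.
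Let $X$ be the set of vertices of $B$ where $c-b-s_x\notin\{-1,1\}$.
Put $f=c-b-s_x$ on $B\setminus X$ and $f=1$ on $X$.
Every edge of $O$ has exactly one end in $B$.
So we can extend $x$ by values $\pm1$ on $O$ in such a way that the values on the edges of $O$ at each $v\in B$ add up to $f(v)$.
Extend $x$ by $0$ on all remaining edges and let $w=2+x$.

Now $s_w=c$ is odd on $B\setminus X$, and $s_w$ is even on $R\setminus Q$.
Since $c$ is proper and $R$ is independent, every edge whose ends have equal sums meets $Q\cup X$.
Hence
$$\mu(V\setminus\Good(w))\le(\Delta+1)\mu(Q\cup X)\le\frac{3(\Delta+1)}{r},$$
which is less than $\epsilon$ for large $r$.
\end{proof}

\section{Measurable 1--2--3 Theorem}

Throughout this section $\cG$ has bounded degree and minimum degree at least $1000$.
We split $V$ into a set $Z$, where the sums will be $0$ or $1$ modulo $4$, and a set $B$, where they will be $2$ or $3$ modulo $4$.
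The following is a measurable form of a theorem of Favaron~\cite{Favaron}.

\begin{claim}\label{cl:Z}
There is a Borel set $Z\subseteq V$ such that, almost everywhere, $\deg_Z\le4$ on $Z$ and $\deg_Z\ge5$ on $V\setminus Z$.
\end{claim}
\begin{proof}
Let $Z$ be given by Claim~\ref{cl:ekeland} for $\Psi(Z)=9\mu(Z)-2\|E(Z)\|$ and $\eta=1/2$.
If $U$ is a Borel independent set of vertices at which the conclusion fails, then
$$\Psi(Z\triangle U)-\Psi(Z)=\int_{U\setminus Z}(9-2\deg_Z)\,d\mu+\int_{U\cap Z}(2\deg_Z-9)\,d\mu\ge\mu(U).$$
So $U$ is null.
The set where the conclusion fails is a finite union of such sets.
\end{proof}

Fix such a set $Z$, put $B=V\setminus Z$, and discard the exceptional components.
A \emph{switch} is a path $z\,v\,z'$ with $z,z'\in Z$ and $v\in B$.
We call $z$ its \emph{owner} and $z'$ its \emph{partner}.
In \emph{position} $p\in\{-1,0,1\}$ the switch gives weight $2+p$ to $zv$ and weight $2-p$ to $vz'$.
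Moving it from position $0$ to position $p$ adds $p$ to the sum at $z$, subtracts $p$ from the sum at $z'$, and keeps the sum at $v$.

\begin{proposition}\label{pr:switches}
After discarding a null set, there is a Borel family of pairwise edge disjoint switches with the following properties.
Every $v\in B$ has at least three edges to $Z$ that lie in no switch.
Every $z\in Z$ owns either
\begin{enumerate}
\item $18$ switches with pairwise distinct partners, or
\item $18$ switches with a common partner $z'$, and one more switch with a partner $z''\neq z'$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each $v\in B$, split the neighbors of $v$ in $Z$ into groups of sizes between $5$ and $9$.
The pairs $(v,X)$, where $X$ is a group of $v$, form a Borel hypergraph $\cH$ on $Z$, in which $(v,X)$ has vertex set $X$.
Each $z\in Z$ lies in $\deg_B(z)\ge996$ hyperedges.
Thus
$$\|\cH(U)\|\ge\frac{996}{9}\mu(U)\ge101\mu(U)$$
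for every Borel set $U\subseteq Z$.
By Proposition~\ref{pr:owners}(b), there is an owner map under which almost every $z\in Z$ owns at least $100$ hyperedges.

The owner $z$ of $(v,X)$ may form one switch $z\,v\,z'$ from it, with any partner $z'\in X\setminus\{z\}$.
Switches formed in this way are edge disjoint, and they leave at least three edges from $v$ to $X$ unused.

For a given $z$, consider a maximal collection of switches that come from distinct hyperedges owned by $z$ and have distinct partners.
If it has at least $18$ members, keep $18$ of them, and (1) holds.
Otherwise its set $P$ of partners has at most $17$ elements.
By maximality, each of the at least $83$ other hyperedges $(v,X)$ owned by $z$ satisfies $X\setminus\{z\}\subseteq P$.
These sets have at least four elements and $4\cdot83>19\cdot17$.
So some $z'\in P$ lies in at least $20$ of these hyperedges.
Use $18$ of them with the partner $z'$, and one more with a partner other than $z'$.
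Then (2) holds.
\end{proof}

The last step uses an idea of Kalkowski, see~\cite{KKP}.
If each vertex is allowed two values, then one of the two directions of a change by $1$ is always harmless to it.
This alone is not enough when many switches have the same partner, and in that case we move the partner to a new pair of values.

\begin{proof}[Proof of Theorem~\ref{th:main}~(II)]
Take the switches from Proposition~\ref{pr:switches}.
Take $x$ and $c$ from Proposition~\ref{pr:sums}(b), applied to $b(v)=2\deg(v)$, and discard the exceptional components.
Give each $e\in E(B)$ the weight $2+x(e)$.
For each $v\in B$, choose three edges from $v$ to $Z$ that lie in no switch.
Give them weights in $\{1,2,3\}$ with total $6+c(v)-b(v)-s_x(v)$, which is possible because this number lies between $3$ and $9$.
Give all other edges the weight $2$, so that every switch is in position $0$.

The sum at each $v\in B$ is now $c(v)$.
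From here on we only move switches, so these sums will not change.

Write $s$ for the current sums, and call $\lfloor s(z)/2\rfloor$ the \emph{index} of $z\in Z$.
The index is even exactly when $s(z)$ is $0$ or $1$ modulo $4$.
Call $z$ \emph{settled} if its index is even and differs from the indices of all its neighbors in $Z$.

A switch in position $0$ has a nonzero position that keeps the index of its partner.
This is position $-1$ if the sum at the partner is even, and position $1$ if it is odd.
We call this move a \emph{toggle}.

\begin{claim*}
Suppose that all switches owned by $z\in Z$ are in position $0$.
Then they can be moved so that $z$ becomes settled and every settled vertex remains settled.
\end{claim*}
\begin{proof}
Suppose that $z$ satisfies (1) of Proposition~\ref{pr:switches}.
Since the partners are distinct, toggling any subset of the $18$ switches keeps all indices except that of $z$.
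Each toggle changes $s(z)$ by $1$ or $-1$, so the values of $s(z)$ that can be reached in this way are $19$ consecutive integers.
These include $n,n+4,\dots,n+16$ for some $n$ that is $0$ or $1$ modulo $4$.
These five values have distinct even indices.
As $z$ has at most four neighbors in $Z$, one of them settles $z$.

Suppose that $z$ satisfies (2).
If $s(z)+s(z')\equiv3\pmod4$, first toggle the switch with partner $z''$.
This changes $s(z)+s(z')$ by $1$ or $-1$ and keeps the index of $z''$.
We may thus assume that $s(z)+s(z')$ is $0$, $1$ or $2$ modulo $4$.
Then there is a residue class modulo $4$ such that, for every $t$ in it, both $s(z)+t$ and $s(z')-t$ are $0$ or $1$ modulo $4$.

The $18$ switches with partner $z'$ can replace the two sums by $s(z)+t$ and $s(z')-t$ for any integer $t$ with $|t|\le18$.
At least nine of these values of $t$ lie in the chosen class.
As $t$ increases through them, the index of $z$ strictly increases, the index of $z'$ strictly decreases, and all other indices stay fixed.
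So each edge of $E(Z)$ at $z$ or $z'$ has ends of equal index for at most one of these values.
There are at most eight such edges, so some $t$ settles both $z$ and $z'$.

In both cases, every vertex whose index has changed is settled at the end.
Hence no vertex stops being settled.
\end{proof}

Take a Borel coloring of $Z$ with finitely many colors in which distinct vertices of the same color are at distance at least $6$ in $\cG$.
Go through the color classes and apply the Claim at all vertices of the current class at once.
The step at $z$ changes sums only within distance $2$ of $z$, and it depends only on sums within distance $3$ of $z$.
So simultaneous steps do not interfere.
A switch is moved only by its owner, so the hypothesis of the Claim holds at every step.

We end with a Borel map $w:E\to\{1,2,3\}$ for which all vertices of $Z$ are settled.
Neighbors in $Z$ have different indices, and therefore different sums.
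Neighbors in $B$ have different sums because $c$ is proper.
A vertex of $Z$ and a vertex of $B$ have sums that differ modulo $4$.
Extending $w$ by $2$ on the discarded components, we get $\mu(\Good(w))=1$.
\end{proof}

\section{Remarks}\label{sec:remarks}

Theorem~\ref{th:main} has consequences for unimodular random graphs, for which we refer to~\cite{AldousLyons}.
Let $(G,o)$ be a unimodular random connected locally finite graph that is almost surely not a single edge.
Attach independent uniform labels from $[0,1]$ to its vertices.
On the space of rooted labeled graphs with distinct labels, join two points if they differ by moving the root to a neighbor.
This is a locally finite Borel graph, and the law of the labeled graph is an invariant measure.
The component of a random point is a copy of $G$, and a Borel weighting of this Borel graph is a factor of iid weighting of $G$.

By (I) there are factor of iid weightings $w_n$ for which $o$ is good with probability tending to $1$.
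The laws of $(G,o,w_n)$ are unimodular.
They are tight, since the law of $(G,o)$ is fixed and there are finitely many weights.
A subsequential weak limit is again unimodular.
Its root is almost surely good, because this event depends only on the ball of radius $2$.
By mass transport all its vertices are then almost surely good.
Thus \emph{$(G,o)$ has a unimodular random 1--2--3 weighting}.

The same limit, taken in the space of measures on $\{1,2,3\}^{E(G)}$, applies to a fixed connected locally finite unimodular transitive graph $G$ other than a single edge, such as a Cayley graph.
It gives a random 1--2--3 weighting that is invariant under all automorphisms of $G$.
If the degree is at least $1000$, then by (II) this weighting can be chosen to be a factor of iid.

We do not know whether the degree assumptions in (II) can be dropped.
The lower bound is used only in Proposition~\ref{pr:switches}.
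We also do not know whether either part of Theorem~\ref{th:main} holds for measures that are not invariant.
Invariance is essential to our comparison of a cut with its modifications in \eqref{eq:cut} and \eqref{eq:hall}.

\begin{thebibliography}{99}

\bibitem{AldousLyons}
D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem{ChenDai}
J.~Chen and W.~Dai, \emph{The 1--2--3 Conjecture for Borel combinatorics}, arXiv:2611.03320, 2026.

\bibitem{ConleyTamuz}
C.~T.~Conley and O.~Tamuz, \emph{Unfriendly colorings of graphs with finite average degree}, Proc. Lond. Math. Soc. \textbf{122} (2021), 229--233.

\bibitem{Ekeland}
I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{ElekLippner}
G.~Elek and G.~Lippner, \emph{Borel oracles. An analytical approach to constant-time algorithms}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2939--2947.

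\bibitem{Favaron}
O.~Favaron, \emph{On a conjecture of Fink and Jacobson concerning $k$-domination and $k$-dependence}, J. Combin. Theory Ser. B \textbf{39} (1985), 101--102.

\bibitem{KKP}
M.~Kalkowski, M.~Karo\'nski and F.~Pfender, \emph{Vertex-coloring edge-weightings: towards the 1-2-3-conjecture}, J. Combin. Theory Ser. B \textbf{100} (2010), 347--349.

\bibitem{KLT}
M.~Karo\'nski, T.~\L uczak and A.~Thomason, \emph{Edge weights and vertex colours}, J. Combin. Theory Ser. B \textbf{91} (2004), 151--157.

\bibitem{KST}
A.~S.~Kechris, S.~Solecki and S.~Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem{Keusch4}
R.~Keusch, \emph{Vertex-coloring graphs with 4-edge-weightings}, Combinatorica \textbf{43} (2023), 651--658.

\bibitem{Keusch3}
R.~Keusch, \emph{A solution to the 1-2-3 conjecture}, J. Combin. Theory Ser. B \textbf{166} (2024), 183--202.

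\bibitem{LyonsNazarov}
R.~Lyons and F.~Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. \textbf{32} (2011), 1115--1125.

\bibitem{Przybylo}
J.~Przyby\l o, \emph{The 1-2-3 conjecture holds for graphs with large enough minimum degree}, Combinatorica \textbf{42} (2022), 1487--1512.

\bibitem{Stawiski}
M.~Stawiski, \emph{A note on the 1-2-3 Theorem for infinite graphs}, arXiv:2304.10208, 2023.

\end{thebibliography}

\end{document}
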